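\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\h}{{\mathsf h}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Asymptotics of the logarithmic Schr\"odinger equation]{Logarithmic Schr\"odinger equation: Gaussian asymptotics with a potential and without moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $H^1$ solution of the defocusing logarithmic Schr\"odinger equation spreads at the rate $t\sqrt{\log t}$ with a Gaussian profile, in position and in momentum. No moment is required and the energy may be infinite. In dimension $d\ge2$, this remains true in any smooth potential such that $|x|\,|\nabla V(x)|\to0$, whatever its bound states, and this decay condition is optimal. The proof starts from a best matching argument in relative entropy, in which the scale is given by the second moment of the displacement of the mass.
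\end{abstract}
\keywords{Logarithmic Schr\"odinger equation; large time behaviour; relative entropy; second moment; Morawetz inequalities; optimal transport}
\subjclass[2020]{35Q55; 35B40; 49Q22}
\maketitle

\section{Introduction and main results}\label{Sec:Intro}

We study on $\R^d$ the defocusing logarithmic Schr\"odinger equation
\begin{equation}\label{Eqn}
i\,\partial_tu+\tfrac12\,\Delta u=V\,u+u\,\log|u|^2\,,\qquad u(0,\cdot)=u_0\,,
\end{equation}
where $V$ is a real potential. When $V=0$ and $u_0$ belongs to
\[
\Sigma:=\big\{u\in H^1(\R^d)\,:\,|x|\,u\in L^2(\R^d)\big\}\,,
\]
R.~Carles and I.~Gallagher discovered in \cite{CG} that the large time behaviour is \emph{universal}: once rescaled by a factor of order $t\sqrt{\log t}$, the density $|u|^2$ converges weakly to a Gaussian function. Their proof rests on a pseudo-conformal Lyapunov functional, and it leaves open how far universality extends.

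There are two obstacles. The functional is infinite unless $|u_0|^2$ has a second moment, although the equation is well posed in $H^1$. It also ceases to be monotone when a potential well is added. For power nonlinearities, a well changes the dynamics completely, since standing waves bifurcate from the ground state of $-\frac12\Delta+V$, see \cite{RW}. We prove that, for \eqref{Eqn}, neither heavy tails nor wells have any effect on the asymptotic profile.

Our starting point is an idea of J.~Dolbeault and G.~Toscani \cite{DT}. For the fast diffusion equation, they let the solution select its own scale, by minimizing the relative entropy over the dilations of the asymptotic profile. The best scale is the one that matches second moments. Here the second moment may be infinite, but the second moment of the \emph{displacement} of the mass is always finite. Matching it gives a bound on the kinetic energy with the sharp constant. Various convexity inequalities must then be asymptotically saturated, and this determines the profile.

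\medskip
Assume that $V$ is smooth, that its derivatives of order two and higher are bounded, and that
\begin{equation}\label{H}
\lim_{|x|\to\infty}|x|\,|\nabla V(x)|=0\,.
\end{equation}
Such a potential will be called \emph{admissible}. There is no condition of sign, size or symmetry, and no spectral assumption.

For $u_0\in\Sigma$, Equation \eqref{Eqn} has a unique solution in $C(\R;L^2)\cap L^\infty_{\rm loc}(\R;\Sigma)$, which conserves the mass $\|u\|_2^2$ and the energy
\begin{equation}\label{Energy}
\tfrac12\,\|\nabla u\|_2^2+\int V\,|u|^2\,dx+\int|u|^2\log|u|^2\,dx\,,
\end{equation}
see \cite{CG,CF}. By the inequality of T.~Cazenave and A.~Haraux \cite{CH}, two solutions satisfy
\begin{equation}\label{Lip}
\|u(t)-\tilde u(t)\|_2\le e^{2|t|}\,\|u_0-\tilde u_0\|_2\,.
\end{equation}
The flow therefore has a unique continuous extension to $L^2$, and this is what we call the solution when $u_0\notin\Sigma$. For $V=0$, it is the solution of \cite{HO,CHO}. We normalize $\|u_0\|_2=1$. Other masses, and other positive coefficients in front of the logarithm, reduce to this case by a change of gauge and a scaling.

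Let $G_\sigma(x):=(2\pi\sigma)^{-d/2}e^{-|x|^2/(2\sigma)}$ and $G:=G_1$. Define $R$ by
\[
\ddot R=\frac1R\,,\qquad R(0)=1\,,\qquad\dot R(0)=0\,.
\]
Then $\dot R^2=2\log R$, so that $\dot R\sim\sqrt{2\log t}$ and $R\sim t\,\dot R$ as $t\to\infty$. With $\hat u$ the unitary Fourier transform, the rescaled densities of position and momentum are
\[
\varrho(t,y):=R^d\,|u(t,R\,y)|^2\,,\qquad\varpi(t,y):=\dot R^d\,|\hat u(t,\dot R\,y)|^2\,.
\]
We denote by $W_2$ the quadratic Wasserstein distance and by
\[
\dist(f,g):=\sup\Big\{\int\psi\,(f-g)\,dy\,:\,|\psi|\le1\,,\ |\nabla\psi|\le1\Big\}
\]
the bounded Lipschitz distance, which metrizes the narrow convergence.

\begin{theorem}\label{Thm:Main}
Assume that $d\ge2$ and $V$ is admissible, or that $d=1$ and $V=0$. Let $u$ be the solution of \eqref{Eqn} with $u_0\in H^1(\R^d)$, $\|u_0\|_2=1$. Then $u(t)\in H^1(\R^d)$ for all $t\ge0$ and
\begin{gather}
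\lim_{t\to\infty}\dist\big(\varrho(t),G\big)=0\,,\label{Main1}\\
\lim_{t\to\infty}W_2\big(\varpi(t),G\big)=0\,,\label{Main2}\\
\lim_{T\to\infty}\frac1{\log T}\int_1^T\|\varrho(t)-G\|_1\,\frac{dt}t=0\,.\label{Main3}
\end{gather}
These limits are uniform on sets of initial data which are bounded in $H^1$ and relatively compact in $L^2$.
\end{theorem}

By \eqref{Main3}, the convergence is strong in $L^1$ along a set of times of logarithmic density one. Convergence in $W_2$ implies convergence of the moments of order at most two, so \eqref{Main2} gives the exact growth of the Sobolev norms:
\[
\|u(t)\|_{\dot H^s}^2\sim\frac{\Gamma(s+d/2)}{\Gamma(d/2)}\,(4\log t)^s\quad\mbox{as }t\to\infty\,,\qquad0<s\le1\,.
\]
In particular, \eqref{Eqn} has neither standing waves nor breathers in $H^1$, and no fraction of the mass stays in a well, however deep. Condition \eqref{H} cannot be relaxed to the boundedness of $|x|\,|\nabla V|$, and there is no general rate in \eqref{Main1}: see Section~\ref{Sec:Conclusion}.

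\medskip
The logarithmic nonlinearity was introduced by I.~Bia{\l}ynicki-Birula and J.~Mycielski in \cite{BM}. We refer to \cite{Carles,CCF} for overviews. The results closest to ours are those of \cite{CG} and of G.~Ferriere \cite{F}, both for $V=0$ and $u_0\in\Sigma$. Weak convergence of $\varrho$ in $L^1$ is proved in \cite{CG}, with the equivalent of the $\dot H^1$ norm and the order of magnitude of the $\dot H^s$ norms. The rate $(\log t)^{-1/2}$ in the distance $W_1$ is obtained in \cite{F}. Quadratic potentials are considered in \cite{CF} and isothermal fluids in \cite{CCH}, again with finite second moments. To our knowledge, Theorem~\ref{Thm:Main} is new for $V=0$ as soon as $u_0\notin\Sigma$, and it is new for $u_0\in\Sigma$ already when $V$ is a compactly supported well.

Several of our tools are borrowed. Convex multipliers go back to C.~Morawetz and, for Schr\"odinger equations, to \cite{LS}. Time-dependent ones were used by K.~Nakanishi \cite{N} in place of the pseudo-conformal law. Rapidly growing weights are a classical way of ruling out localized states, see \cite{FH}, and \cite{Tao} for virial estimates in a nonlinear problem with a potential. Testing a positive tensor against a Brenier map is the method of D.~Serre's compensated integrability \cite{Serre}, and the use of the arithmetic-geometric inequality follows the transport proofs of Sobolev inequalities \cite{CNV}.

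The best matching argument is given in Section~\ref{Sec:Entropy}. Section~\ref{Sec:Morawetz} contains a Morawetz inequality which holds for every admissible potential. In Section~\ref{Sec:Moments} we deduce that the total impulse of the potential is negligible. Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Proof}, and its sharpness and limitations are discussed in Section~\ref{Sec:Conclusion}.

\section{Best matching in relative entropy}\label{Sec:Entropy}

We work with data in $\Sigma$ and prove estimates which do not involve their moments. Fix $N>0$ and a function $\omega$ such that $\omega(r)\to0$ as $r\to\infty$. Until the last step of Section~\ref{Sec:Proof}, we assume that
\begin{equation}\label{Class}
u_0\in\Sigma\,,\quad\|u_0\|_2=1\,,\quad\|\nabla u_0\|_2\le N\,,\quad\int_{|x|>r}|u_0|^2\,dx\le\omega(r)\quad\forall\,r>0\,.
\end{equation}
\emph{All constants and all $o(\cdot)$ terms are uniform in the class \eqref{Class}.} They may depend on $d$, $V$, $N$, $\omega$ and on the auxiliary parameters which have been fixed.

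\subsection*{First step: conservation laws}

By interpolation, $u$ is continuous in time with values in $L^2((1+|x|)\,dx)$ and in $L^q$ for $q$ close to $2$. The last two terms of \eqref{Energy} are therefore continuous, and so is $\|\nabla u\|_2$. Since $u$ is weakly continuous in $H^1$, it follows that $u\in C(\R;H^1)$. Let
\[
\rho:=|u|^2\,,\qquad j:=\Im(\bar u\,\nabla u)\,,\qquad\mathsf S:=\Re(\nabla u\otimes\nabla\bar u)\,.
\]
These functions belong to $C(\R;L^1)$ and satisfy, as distributions,
\begin{equation}\label{Hydro}
\partial_t\rho+\dv j=0\,,\qquad\partial_tj+\dv\mathsf S+\nabla\rho+\rho\,\nabla V=\tfrac14\,\nabla\Delta\rho\,.
\end{equation}
Indeed, the right hand side $F$ of \eqref{Eqn} is in $L^\infty_{\rm loc}(\R;L^2)$, so that the usual computation is justified by mollifying in $x$. The contribution of $F$ to $\partial_tj$ is
\[
2\Re(\bar F\,\nabla u)-\nabla\Re(\bar u\,F)=(V+\log\rho)\,\nabla\rho-\nabla(V\rho+\rho\log\rho)=-\rho\,\nabla V-\nabla\rho\,.
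\]
As $|j|^2\le\rho\,|\nabla u|^2$, the first equation and \cite[Theorem 8.3.1]{AGS} give
\begin{equation}\label{Speed}
W_2\big(\rho(s),\rho(t)\big)\le\int_s^t\|\nabla u(\tau)\|_2\,d\tau\qquad\forall\,s\le t\,.
\end{equation}

\subsection*{Second step: matching the displacement}

For a probability density $f$, let $\h(f):=-\int f\log f\,dx$. Thus $\h(G)=\frac d2\log(2\pi e)$.

\begin{lemma}\label{Lem:Matching}
Let $f_0$ and $f$ be probability densities with $\sqrt{f_0}$, $\sqrt f\in\Sigma$. Then
\[
\h(f)-\h(f_0)\le d\,\log\Big(1+\frac{W_2(f_0,f)}{\sqrt d}\Big)+\h(G)+\big\|\nabla\sqrt{f_0}\,\big\|_2^2\,.
\]
\end{lemma}

\begin{proof}
Tile $\R^d$ by unit cubes $Q$ with centers $x_Q$, let $m_Q:=\int_Qf_0\,dx$, and discard the cubes with $m_Q=0$. Let $(X_0,X)$ be an optimal coupling of $f_0$ and $f$, and let $f_Q$ be the density of $X$ conditioned on $X_0\in Q$. Then $f=\sum m_Qf_Q$. We compare each $f_Q$ with a Gaussian function centered at its starting point, through the relative entropy
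\[
\mathcal F_\sigma:=\sum_Qm_Q\int f_Q\,\log\frac{f_Q}{G_\sigma(\cdot-x_Q)}\,dx\ge0\,.
\]
The part of $\mathcal F_\sigma$ which depends on $\sigma$ is $\frac d2\big(\log(2\pi\sigma)+\sigma_*/\sigma\big)$, where
\[
\sigma_*:=\frac1d\sum_Qm_Q\int|x-x_Q|^2f_Q\,dx\le\Big(\frac12+\frac{W_2(f_0,f)}{\sqrt d}\Big)^2.
\]
The best choice is $\sigma=\sigma_*$. Since $f_Q\le f/m_Q$, it gives
\[
0\le\mathcal F_{\sigma_*}\le-\,\h(f)-\sum_Qm_Q\log m_Q+\h(G)+\frac d2\log\sigma_*\,.
\]
The uniform measure on $Q$ is the image of $G\,dx$ by a map with Lipschitz constant $(2\pi)^{-1/2}$. The logarithmic Sobolev inequality \cite{Gross} therefore implies
\[
\int_Qf_0\,\log\frac{f_0}{m_Q}\,dx\le\frac1\pi\int_Q\big|\nabla\sqrt{f_0}\,\big|^2\,dx\,.
\]
Summing over $Q$, we get $-\sum m_Q\log m_Q\le\h(f_0)+\|\nabla\sqrt{f_0}\|_2^2$.
\end{proof}

\subsection*{Third step: a differential inequality for the scale}

Lemma~\ref{Lem:Matching} attaches to the solution the scale
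\[
L(t):=1+d^{-1/2}\,W_2\big(\rho(0),\rho(t)\big)\,.
\]

\begin{proposition}\label{Prop:Upper}
The norm $\|\nabla u(t)\|_2$ is bounded on bounded time intervals, uniformly in the class \eqref{Class}. As $t\to\infty$,
\[
\|\nabla u(t)\|_2\le\big(\sqrt d+o(1)\big)\,\dot R(t)\,,\qquad\int_0^t\|\nabla u(s)\|_2\,ds\le\big(\sqrt d+o(1)\big)\,R(t)\,.
\]
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. The integral of $(1+|x|)^{-1}$ along a segment of length $l$ is at most $2\log(1+l)$. Hence \eqref{H} implies
\[
|V(x)-V(x')|\le C_\varepsilon+\varepsilon\,\log(1+|x-x'|)\qquad\forall\,x,\,x'\in\R^d.
\]
An optimal coupling and Jensen's inequality give $|\int V\,(\rho(t)-\rho(0))\,dx|\le C_\varepsilon+\varepsilon\log L(t)$. By \eqref{Speed}, $L$ is locally Lipschitz and $d\,\dot L^2\le\|\nabla u\|_2^2$. The conservation of \eqref{Energy} and Lemma~\ref{Lem:Matching} now yield
\begin{equation}\label{ODE}
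\dot L^2\le\tfrac1d\,\|\nabla u\|_2^2\le C_\varepsilon+2\,(1+\varepsilon)\log L\,.
\end{equation}
Separating variables, we obtain $L-1\le t\,\sqrt{C_\varepsilon+2\,(1+\varepsilon)\log L}$. Thus $L$ is locally bounded and $\log L\le(1+o(1))\log t$. Inserting this in \eqref{ODE} proves the first estimate, because $\varepsilon$ is arbitrary. The second one follows by integration.
\end{proof}

\begin{corollary}\label{Cor:Tight}
For any $A>0$, we have, as $t\to\infty$,
\[
\int\min\{|y|,A\}^2\,\varrho\,dy\le d+o(1)\qquad\mbox{and}\qquad\int_{|y|\ge A}\varrho\,dy\le\frac d{A^2}+o(1)\,.
\]
\end{corollary}

\begin{proof}
If $(X_0,X)$ is an optimal coupling of $\rho(0)$ and $\rho(t)$, then
\[
\min\{|X|/R,A\}\le|X-X_0|/R+\min\{|X_0|/R,A\}\,.
\]
In quadratic mean, the first term is at most $\sqrt d+o(1)$ by \eqref{Speed} and Proposition~\ref{Prop:Upper}, and the second one is $o(1)$ by \eqref{Class}. The second claim follows from the first.
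\end{proof}

\section{Morawetz inequalities with a potential}\label{Sec:Morawetz}

Let $\Phi(t,x)$ be a smooth function whose derivatives of order one to four are bounded, locally uniformly in time. From \eqref{Hydro} we deduce that $\frac d{dt}\int\Phi\,\rho\,dx=\int(\partial_t\Phi\,\rho+\nabla\Phi\cdot j)\,dx$ and
\begin{multline}\label{Virial}
\frac{d^2}{dt^2}\int\Phi\,\rho\,dx=\int\big(\partial_t^2\Phi\,\rho+2\,\nabla\partial_t\Phi\cdot j+D^2\Phi:\mathsf S\big)\,dx\\
+\int\big(\Delta\Phi-\tfrac14\,\Delta^2\Phi-\nabla\Phi\cdot\nabla V\big)\,\rho\,dx\,.
\end{multline}
The nonlinearity contributes the term $\rho\,\Delta\Phi$. Like the term due to $V$, it is \emph{linear} in $\rho$, so it dominates wherever $\Delta\Phi\gg|\nabla\Phi|$. This requires a weight with fast exponential growth. The large term $\Delta^2\Phi$ which results is absorbed by the kinetic energy.

We write $r=|x|$ and denote by $\nabla_{\!\theta}$ the tangential part of the gradient.

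\begin{proposition}\label{Prop:Weight}
Let $d\ge2$ and let $V$ be admissible. There exist a smooth radial function $a$, with bounded derivatives of all positive orders, a bounded function $w$ and positive constants $c$, $C$ such that
\begin{gather*}
r-C\le a\le r\,,\qquad0\le a'\le1\,,\qquad\lim_{r\to\infty}a'=1\,,\\
w\ge\frac c{1+r}\,,\qquad\lim_{r\to\infty}r\,w=d-1\,,
\end{gather*}
and, for every solution with $u_0\in\Sigma$,
\begin{equation}\label{Morawetz}
\frac{d^2}{dt^2}\int a\,\rho\,dx\ge\int\mathsf m\,dx\qquad\mbox{where}\quad\mathsf m:=w\,\rho+\frac{a'}r\,|\nabla_{\!\theta}u|^2\,.
\end{equation}
\end{proposition}

\begin{proof}
Choose $r_1\ge1$ such that $r\,|\nabla V|\le\frac12$ for $r\ge r_1$, and set $\mu:=2+2\,e^{r_1^2/2}\,\|\nabla V\|_\infty$. Define $a$ by $a(0)=a'(0)=0$ and
\[
a''(r)=b(r):=c_\mu\cosh(\mu\,r)\,e^{-r^2/2}\,,\qquad\int_0^\infty b\,dr=1\,.
\]
Since $a$ is even, it defines a smooth function on $\R^d$, which has the stated properties. Let $\beta:=\log b$. Then $\beta'=\mu\tanh(\mu\,r)-r$ is nonnegative on $[0,1]$ and $\beta''\ge-1$. Moreover
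\begin{equation}\label{Steep}
a'(r)\le c_\mu\,\mu^{-1}\sinh(\mu\,r)\le\mu^{-1}e^{r^2/2}\,b(r)\,.
\end{equation}

We have $D^2a:\mathsf S=b\,|\partial_ru|^2+\frac{a'}r\,|\nabla_{\!\theta}u|^2$. With $U:=\sqrt b\,u$, an integration by parts gives
\[
\int b\,|\partial_ru|^2\,dx=\int|\partial_rU|^2\,dx+\int\Big(\frac{\beta''}2+\frac{d-1}{2\,r}\,\beta'+\frac{\beta'^2}4\Big)\,b\,\rho\,dx\,.
\]
On the other hand,
\[
\frac14\,\Delta^2a=\Big(\frac{\beta''}4+\frac{d-1}{2\,r}\,\beta'+\frac{\beta'^2}4\Big)\,b+\frac{(d-1)(d-3)}{4\,r^2}\Big(b-\frac{a'}r\Big)\,.
\]
The terms containing $\beta'$ cancel in the difference, and we obtain
\begin{multline*}
\int\big(b\,|\partial_ru|^2-\tfrac14\,\rho\,\Delta^2a\big)\,dx+\frac14\int b\,\rho\,dx\\
\ge\int|\partial_rU|^2\,dx-\frac{(d-1)(d-3)}4\int\Big(b-\frac{a'}r\Big)\frac\rho{r^2}\,dx\,.
\end{multline*}
If $d\ge3$, the right hand side is nonnegative by Hardy's inequality
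\[
\int|\partial_rU|^2\,dx\ge\frac{(d-2)^2}4\int\frac{|U|^2}{r^2}\,dx\,.
\]
If $d=2$, it is at least $-\int_{r\ge1}\frac{a'}{4\,r^3}\,\rho\,dx$, because $b$ is nondecreasing on $[0,1]$ and hence $b\ge a'/r$ there. Since $\Delta a=b+(d-1)\,a'/r$, Identity \eqref{Virial} gives \eqref{Morawetz} in both cases, with
\[
w:=\frac34\,b+\frac{a'}r\Big(d-1-\frac{\mathbf 1_{r\ge1}}{4\,r^2}\Big)-a'\,|\nabla V|\,.
\]
For $r\le r_1$, we have $a'\,|\nabla V|\le b/2$ by \eqref{Steep}, so $w\ge b/4$. For $r\ge r_1$, we have $w\ge a'/(4\,r)$. Finally, $r\,w\to d-1$ by \eqref{H}.
\end{proof}

As $|\int\nabla a\cdot j\,dx|\le\|\nabla u\|_2$, an integration of \eqref{Morawetz} and Proposition~\ref{Prop:Upper} show that the mass cannot be trapped.

\begin{corollary}[Local decay]\label{Cor:Decay}
Let $d\ge2$. For any $T\ge1$,
\[
c\int_0^T\!\!\int\frac{|u|^2}{1+|x|}\,dx\,dt\le\int_0^T\!\!\int\mathsf m\,dx\,dt\le C\,\dot R(T)\,.
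\]
\end{corollary}

\section{Estimates on truncated moments}\label{Sec:Moments}

Corollary~\ref{Cor:Decay} bounds the impulse $\int_0^T\!\int|\nabla V|\,\rho\,dx\,dt$ by $C\,\dot R(T)$. This is the size of a typical momentum, so it does not yet exclude an effect on the profile. We shall improve the bound to $o(\dot R(T))$.

For a function $g$ of time, define the average
\[
\avg g_T:=\frac1{R(T)}\int_0^T(T-t)\,\frac{g(t)}{R(t)}\,dt\,.
\]
Then $\avg1_T=1-1/R(T)$. As $T/R(T)\to0$, we have $\avg g_T\to0$ if $g$ is bounded and tends to $0$. For $g\ge0$ and $T\ge2$, the behaviour of $R$ also gives
\begin{equation}\label{LogAverage}
\frac1{\log T}\int_1^Tg(t)\,\frac{dt}t\le C\,\avg g_{2T}\,.
\end{equation}

Let $y=x/R$ and
\[
\D u:=\nabla u-i\,\dot R\,y\,u\,,\qquad K_A(t):=\int_{|y|\le A}|\D u|^2\,dx\,.
\]
Consider a smooth radial function $\chi$ which is affine in $|y|$ for large $|y|$. For $\Phi=R\,\chi(y)$ we have $\partial_t\Phi=\dot R\,(\chi-y\cdot\nabla\chi)$. Using $R\,\ddot R=1$, Identity \eqref{Virial} becomes
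\begin{multline}\label{Moving}
R\,\frac{d^2}{dt^2}\int R\,\chi(y)\,\rho\,dx=\int D^2\chi:\Re\big(\D u\otimes\overline{\D u}\big)\,dx\\
+\int\Big(\Delta\chi+\chi-y\cdot\nabla\chi-\frac{\Delta^2\chi}{4\,R^2}-R\,\nabla\chi\cdot\nabla V\Big)\,\rho\,dx\,,
\end{multline}
where $\chi$ and its derivatives are evaluated at $y$.

\begin{lemma}\label{Lem:Kinetic}
For any $A>0$, $\avg{K_A}_T=o(1)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{VirialV}
\avg{\int|x|\,|\nabla V|\,\rho\,dx}_T=o(1)\,.
\end{equation}
We may assume that $d\ge2$. For any $\varepsilon>0$, we have $|x|\,|\nabla V|\le\varepsilon+C_\varepsilon\,w$. Splitting the time integral at $t_0$ and using Corollary~\ref{Cor:Decay}, we get
\[
\avg{\int w\,\rho\,dx}_T\le\frac{C\,T}{R(T)}\Big(t_0+\frac{\dot R(T)}{R(t_0)}\Big)\,.
\]
Letting $T\to\infty$, then $t_0\to\infty$ and $\varepsilon\to0$, proves \eqref{VirialV}.

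Take now $\chi(0)=\chi'(0)=0$ and $0\le\chi''\le1$, with $\chi''=1$ on $[0,A]$ and $\chi''=0$ on $[2A,\infty)$. Then
\[
0\le D^2\chi\le{\rm Id}\,,\quad|\nabla\chi|\le\min\{|y|,2A\}\,,\quad y\cdot\nabla\chi-\chi\le\tfrac12\min\{|y|,2A\}^2\,.
\]
By Corollary~\ref{Cor:Tight},
\[
\int(\Delta\chi+\chi-y\cdot\nabla\chi)\,\varrho\,dy\ge d\,\Big(1-\frac d{A^2}\Big)-\frac d2-o(1)\,.
\]
Let $I(t):=\int R\,\chi(y)\,\rho\,dx$, so that $|\dot I(0)|\le2AN$. Taylor's formula, \eqref{Moving} and \eqref{VirialV} give
\[
\frac{I(T)-I(0)}{R(T)}\ge\avg{K_A}_T+\frac d2-\frac{d^2}{A^2}-o(1)\,.
\]

To bound the left hand side from above, let $(X_0,X)$ be an optimal coupling of $\rho(0)$ and $\rho(T)$. Write $R=R(T)$ and $Y=(X-X_0)/R$, so that $\E|Y|^2\le d+o(1)$. By convexity, $\chi(X_0)\ge R\,\chi(X_0/R)$. Hence
\begin{align*}
\frac{I(T)-I(0)}R&\le\E\big[\chi(X_0/R+Y)-\chi(X_0/R)\big]\\
&\le\E\big[\min\{|X_0|/R,2A\}\,|Y|\big]+\tfrac12\,\E|Y|^2\le\tfrac d2+o(1)\,.
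\end{align*}
The two terms $d/2$ cancel, because the constant in Proposition~\ref{Prop:Upper} is sharp. We are left with $\avg{K_A}_T\le d^2/A^2+o(1)$. As $K_A$ is nondecreasing in $A$ and $A$ can be taken arbitrarily large, the lemma follows.
\end{proof}

\begin{lemma}\label{Lem:Force}
As $T\to\infty$, $\int_0^T\!\int|\nabla V|\,\rho\,dx\,dt=o\big(\dot R(T)\big)$.
\end{lemma}

\begin{proof}
We may assume that $d\ge2$. The quotient $|\nabla V|/w$ is bounded and tends to $0$ at infinity. By Corollary~\ref{Cor:Decay}, it is enough to prove that, for any fixed $r_0$,
\begin{equation}\label{Local}
\int_0^T\!\!\int_{|x|\le r_0}\mathsf m\,dx\,dt=o\big(\dot R(T)\big)\,.
\end{equation}
For this purpose we subtract from $a$ an expanding weight with the same behaviour at infinity.

Let $\delta\in(0,1)$ and $\kappa:=\delta\,e^{-2/\delta}$. Let $\vartheta$ be smooth, with $\vartheta=0$ on $(-\infty,-2]$, $\vartheta=1$ on $[0,\infty)$ and $0\le\vartheta'\le1$. Define $\chi(0)=0$ and $\chi'(s)=\vartheta(\delta\log(s/\delta))$. Then $\chi=0$ on $[0,\kappa]$, $\chi''$ is supported in $[\kappa,\delta]$, and
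\[
|y|-\delta\le\chi\le|y|\,,\qquad\chi-y\cdot\nabla\chi\le0\,,\qquad\Delta\chi\le\frac{d-1+\delta}{|y|}\,.
\]
The tangential part of $\D u$ is $\nabla_{\!\theta}u$, so \eqref{Moving} implies
\begin{multline*}
\frac{d^2}{dt^2}\int R\,\chi(y)\,\rho\,dx\le\frac{C_\delta}R\,\big(K_1+R^{-2}\big)\\
+\int_{r\ge\kappa R}\Big(\frac{|\nabla_{\!\theta}u|^2}r+\frac{d-1+\delta+r\,|\nabla V|}r\,\rho\Big)\,dx\,.
\end{multline*}
By Proposition~\ref{Prop:Weight} and \eqref{H}, there is a time $t_\delta$ after which $\kappa R>r_0$ and the last integrand is at most $(1+2\,\delta)\,\mathsf m$. Before $t_\delta$, the last integral and $\int\mathsf m\,dx$ are bounded, by Proposition~\ref{Prop:Upper}. Hence $\Theta(t):=\int(a-R\,\chi(y))\,\rho\,dx$ satisfies
\[
\ddot\Theta\ge\int_{|x|\le r_0}\mathsf m\,dx-2\,\delta\int\mathsf m\,dx-\frac{C_\delta}R\,\big(K_1+R^{-2}+\mathbf 1_{t\le t_\delta}\big)\,.
\]
We also have $-C\le\Theta\le\delta\,R$ and $|\dot\Theta(0)|\le2N$. Multiply the inequality by $2\,T-t$ and integrate on $(0,2\,T)$. By Corollary~\ref{Cor:Decay} and Lemma~\ref{Lem:Kinetic},
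\[
T\int_0^T\!\!\int_{|x|\le r_0}\mathsf m\,dx\,dt\le\big(C\,\delta+o(1)\big)\,R(2\,T)\,,
\]
where $C$ does not depend on $\delta$. Since $R(2\,T)\sim2\,T\,\dot R(T)$, this proves \eqref{Local}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

We show that the correlation of the density with a Gaussian variable grows at least like $d\,R$. By the Cauchy--Schwarz inequality, this is the most that Proposition~\ref{Prop:Upper} allows.

\subsection*{First step: trajectories}

Fix $\ell\ge2$ and let $\eta(x):=c_\ell\,e^{-\sqrt{1+|x|^2/\ell^2}}$ with $\int\eta\,dx=1$. Then $\Delta\eta\le\ell^{-2}\eta$ and $|\nabla^k\eta|\le C_k\,\eta$ for all $k$. Define
\[
n:=\eta*\rho>0\,,\qquad v:=\frac{\eta*j}n\,,\qquad\mathsf P:=\eta*\mathsf S-n\,v\otimes v+\big(n-\tfrac14\,\Delta n\big)\,{\rm Id}\,.
\]
By the Cauchy--Schwarz inequality, $n\,v\otimes v\le\eta*\mathsf S$. Hence
\begin{equation}\label{Pressure}
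\mathsf P\ge(1-\ell^{-2})\,n\,{\rm Id}\qquad\mbox{and}\qquad\int n\,|v|^2\,dx\le\|\nabla u\|_2^2\,.
\end{equation}
According to \eqref{Hydro}, $n$ and $v$ are of class $C^1$ in $(t,x)$ and $\partial_tn+\dv(n\,v)=0$. The acceleration $\alpha:=\partial_tv+v\cdot\nabla v$ is given by
\[
n\,\alpha=-\dv\mathsf P-\eta*(\rho\,\nabla V)\,.
\]
The bounds on the derivatives of $\eta$ and the inequality $(\eta*|j|)^2\le n\,(\eta*|\nabla u|^2)$ show that
\begin{equation}\label{Dom}
|\mathsf P|+|\nabla\mathsf P|+n\,|\alpha|\le C\,\eta*\big(|\nabla u|^2+\rho\big)\in C(\R;L^1)\,.
\end{equation}

The field $v$ is locally Lipschitz and satisfies \eqref{Pressure}. By \cite[Proposition 8.1.8]{AGS}, its flow $X_t$ is defined for all $t\ge0$ and almost every starting point, and it maps $n(0)$ to $n(t)$. We regard $X_t$ as a random variable on $(\R^d,n(0)\,dx)$. By \eqref{Pressure} and Proposition~\ref{Prop:Upper},
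\begin{equation}\label{Displacement}
\E|Y_t|^2\le d+o(1)\qquad\mbox{where}\quad Y_t:=\frac{X_t-X_0}{R(t)}\,.
\end{equation}
The map $t\mapsto\ddot X_t=\alpha(t,X_t)$ is almost surely continuous, and $\E|\ddot X_t|=\int n\,|\alpha|\,dx$ is continuous by \eqref{Dom}. By Scheff\'e's lemma, $t\mapsto X_t$ is of class $C^2$ with values in $L^1$.

\subsection*{Second step: convexity of the correlation}

Let $\nu$ be the normalized restriction of $G$ to the ball of radius $\ell$. Its second moment is at most $d$. Thus $\h(\nu)\le\h(G)$, and
\[
\varepsilon_\ell:=d\,\ell^{-2}+\h(G)-\h(\nu)\to0\,,\qquad W_2(\nu,G)\to0\qquad\mbox{as }\ell\to\infty\,.
\]
Let $\Psi(t)$ be the maximum of $\int x\cdot z\,d\pi$ over all couplings $\pi$ of $n(t)$ and $\nu$. By Brenier's theorem \cite{Brenier}, it is achieved by a map $\nabla\phi_t$ with $\phi_t$ convex, and $|\nabla\phi_t|\le\ell$ on $\R^d$. By \cite{McCann}, the absolutely continuous part $D^2_{\rm ac}\phi_t$ of its Hessian satisfies
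\begin{equation}\label{MA}
n(t)=\nu(\nabla\phi_t)\,\det D^2_{\rm ac}\phi_t\qquad\mbox{a.e.}
\end{equation}
The variable $Z_t:=\nabla\phi_t(X_t)$ has law $\nu$, so that
\begin{equation}\label{Touch}
\Psi(s)\ge\E[X_s\cdot Z_t]\quad\forall\,s\ge0\,,\quad\mbox{with equality for }s=t\,.
\end{equation}
In particular $|\Psi(t)-\Psi(s)|\le\sqrt d\int_s^t\|\nabla u\|_2\,d\tau$ for $s\le t$.

\begin{lemma}\label{Lem:Convexity}
There is a bounded continuous function $\gamma$, independent of $u_0$ and such that $\gamma(t)\to0$ as $t\to\infty$, for which
\begin{equation}\label{Convexity}
\ddot\Psi\ge\frac1R\Big(d-\varepsilon_\ell-\gamma+\frac14\,\|n-G_{R^2}\|_1^2\Big)-\ell\int|\nabla V|\,\rho\,dx
\end{equation}
holds in the sense of distributions on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $t>0$. By \eqref{Touch} and the first step,
\begin{multline*}
\liminf_{\tau\to0}\frac{\Psi(t+\tau)+\Psi(t-\tau)-2\,\Psi(t)}{\tau^2}\ge\E[\ddot X_t\cdot Z_t]\\
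\ge-\int\nabla\phi_t\cdot\dv\mathsf P\,dx-\ell\int|\nabla V|\,\rho\,dx\,.
\end{multline*}
We integrate by parts with a cutoff, which can then be removed because $\nabla\phi_t$ is bounded and $\mathsf P\in W^{1,1}$. The Hessian of $\phi_t$ is a nonnegative matrix-valued measure. Using \eqref{Pressure}, the arithmetic-geometric inequality and \eqref{MA}, we obtain
\begin{multline}\label{AMGM}
-\int\nabla\phi_t\cdot\dv\mathsf P\,dx\ge(1-\ell^{-2})\int n\,\operatorname{tr}D^2_{\rm ac}\phi_t\,dx\\
\ge(1-\ell^{-2})\,d\;\E\Big[\Big(\frac{n(t,X_t)}{\nu(Z_t)}\Big)^{1/d}\Big]\,.
\end{multline}

To estimate the last expectation for large $t$, we discard the mass which starts far away. Let $\Omega:=\{|X_0|\le t\}$. Its probability is $q=1-o(1)$ by \eqref{Class}. Let $f$ be the density of $X_t$ conditioned on $\Omega$. Then $q\,f\le n$ and $\|f-n\|_1\le2\,(1-q)$. By \eqref{Displacement} and since $t=o(R)$, we have $\int|x|^2f\,dx\le(d+o(1))\,R^2$. Pinsker's inequality gives
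\[
\tfrac12\,\|f-G_{R^2}\|_1^2\le\int f\log\frac f{G_{R^2}}\,dx\le-\,\h(f)+\h(G)+d\log R+o(1)\,.
\]
As $\log\nu(Z_t)$ is bounded, $\E[\log\nu(Z_t)\,|\,\Omega]=-\,\h(\nu)+o(1)$. Jensen's inequality on $\Omega$ and the bound $e^s\ge1+s$ then yield
\begin{align*}
d\;\E\Big[\Big(\frac{n(t,X_t)}{\nu(Z_t)}\Big)^{1/d}\Big]&\ge d\,q^{1+1/d}\exp\Big(\frac{\h(\nu)-\h(f)-o(1)}d\Big)\\
&\ge\frac1R\Big(d+\h(\nu)-\h(G)+\frac12\,\|n-G_{R^2}\|_1^2-o(1)\Big)\,.
\end{align*}
This proves \eqref{Convexity} for large $t$, with $\ddot\Psi$ replaced by the lower limit of the second difference quotients. On the remaining bounded interval it suffices to take $\gamma\ge d+1$, because \eqref{AMGM} is nonnegative.

The right hand side of \eqref{Convexity} is continuous in $t$. Subtracting a second primitive of it from $\Psi$ leaves a continuous function whose lower second symmetric derivative is everywhere nonnegative. Such a function is convex, by Schwarz's criterion.
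\end{proof}

The right derivative of $\Psi$ at $0$ is at least $-\sqrt d\,N$. We integrate \eqref{Convexity} once, then twice, and use Lemma~\ref{Lem:Force}. If $\dot\Psi_-$ denotes the left derivative, this gives
\begin{align}
\dot\Psi_-(T)&\ge\big(d-\varepsilon_\ell-o(1)\big)\,\dot R(T)\,,\label{Once}\\
\Psi(T)-\Psi(0)&\ge\Big(d-\varepsilon_\ell+\tfrac14\avg{\|n-G_{R^2}\|_1^2}_T-o(1)\Big)\,R(T)\,.\label{Twice}
\end{align}

\subsection*{Third step: the density of position}

By \eqref{Touch} and \eqref{Displacement},
\[
\frac{\Psi(T)-\Psi(0)}{R(T)}\le\E[Y_T\cdot Z_T]\le d-\tfrac12\,\E|Y_T-Z_T|^2+o(1)\,.
\]
Comparing with \eqref{Twice}, we find
\begin{equation}\label{Saturation}
\tfrac12\,\E|Y_T-Z_T|^2+\tfrac14\avg{\|n-G_{R^2}\|_1^2}_T\le\varepsilon_\ell+o(1)\,.
\end{equation}
If $|\psi|\le1$ and $|\nabla\psi|\le1$, then, uniformly in $\psi$,
\[
\int\psi\,\varrho(T)\,dy=\E\,\psi\big(X_T/R(T)\big)+o(1)=\E\,\psi(Y_T)+o(1)\,.
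\]
Hence $\dist(\varrho(T),G)\le\sqrt{2\,\varepsilon_\ell}+W_2(\nu,G)+o(1)$. As $\ell$ is arbitrary, this proves \eqref{Main1}.

For \eqref{Main3} we have to remove the convolution. Let $A>1$ and $|z|\le R$. Since $\nabla\rho=2\Re(\bar u\,\D u)$, splitting the integral at $|x|=A\,R$ shows that
\[
\|\rho-\rho(\cdot-z)\|_1\le2\,|z|\,\sqrt{K_{A+1}}+2\int_{|y|\ge A-1}\varrho\,dy\,.
\]
We integrate against $\eta(z)\,dz$, where the region $|z|>R$ contributes $o(1)$. By Corollary~\ref{Cor:Tight},
\[
\|\rho-n\|_1\le C_\ell\,\sqrt{K_{A+1}}+\frac{2\,d}{(A-1)^2}+o(1)\,.
\]
As $A$ is arbitrary, Lemma~\ref{Lem:Kinetic} gives $\avg{\|\rho-n\|_1}_T=o(1)$. Together with \eqref{Saturation}, this shows that
\[
\avg{\|\varrho-G\|_1}_T=\avg{\|\rho-G_{R^2}\|_1}_T\le2\,\sqrt{\varepsilon_\ell}+o(1)\,.
\]
Letting $\ell\to\infty$ and using \eqref{LogAverage}, we obtain \eqref{Main3}.

\subsection*{Fourth step: the density of momentum}

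Consider at time $T$ the spectrogram of $u$ with window $\sqrt\eta$,
\[
H(x,\xi):=(2\pi)^{-d}\,\Big|\int u(T,z)\,\sqrt{\eta(x-z)}\;e^{-i\,\xi\cdot z}\,dz\Big|^2.
\]
By Plancherel's formula,
\[
\int H\,d\xi=n\,,\qquad\int\xi\,H\,d\xi=n\,v\,,\qquad\int H\,dx=|\hat u|^2*\big|\widehat{\sqrt\eta}\big|^2\,.
\]
The probability density $|\widehat{\sqrt\eta}|^2$ is even, and its second moment is $\|\nabla\sqrt\eta\|_2^2\le1$. By \eqref{Touch},
\[
\iint\xi\cdot\nabla\phi_T(x)\,H\,dx\,d\xi=\E[\dot X_T\cdot Z_T]\ge\dot\Psi_-(T)\,.
\]
Proposition~\ref{Prop:Upper} and \eqref{Once} therefore give
\[
\iint\Big|\frac\xi{\dot R}-\nabla\phi_T(x)\Big|^2H\,dx\,d\xi\le\frac{\|\nabla u\|_2^2+1}{\dot R^2}+d-\frac{2\,\dot\Psi_-}{\dot R}\le2\,\varepsilon_\ell+o(1)\,.
\]
Under $H$, the law of $\nabla\phi_T(x)$ is $\nu$, and the law of $\xi/\dot R$ is within $1/\dot R$ of $\varpi(T)$ in the distance $W_2$. Thus $W_2(\varpi(T),G)\le\sqrt{2\,\varepsilon_\ell}+W_2(\nu,G)+o(1)$, which proves \eqref{Main2}.

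\subsection*{Fifth step: data in $H^1$}

Let $\mathcal B$ be a set of normalized data which is bounded in $H^1$ and relatively compact in $L^2$. Let $\zeta\in C_c^\infty(\R^d;[0,1])$ be equal to $1$ near the origin. There exist $N$ and $\omega$ such that, for every $u_0\in\mathcal B$, the functions
\[
u_0^k:=\zeta(\cdot/k)\,u_0\big/\|\zeta(\cdot/k)\,u_0\|_2
\]
satisfy \eqref{Class} for all large $k$. By \eqref{Lip}, the corresponding solutions converge to $u$ in $L^2$, locally uniformly in time. Hence $\varrho^k\to\varrho$ and $\varpi^k\to\varpi$ in $L^1$, and $u(t)\in H^1$ by Proposition~\ref{Prop:Upper}. For fixed $t$ or $T$, the quantities in \eqref{Main1} and \eqref{Main3} pass to the limit, and the one in \eqref{Main2} is lower semicontinuous. All our estimates are uniform in the class \eqref{Class}, so the proof of Theorem~\ref{Thm:Main} is complete.\qed

\section{Concluding remarks}\label{Sec:Conclusion}

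The decay condition \eqref{H} is optimal in the following sense. Let $k>d+2$, let $u_*:=c\,(1+|x|^2)^{-k/4}$ be normalized in $L^2$, and set
\[
V:=\frac{\Delta u_*}{2\,u_*}-\log u_*^2\,.
\]
This potential is smooth, its derivatives of positive order are bounded, and $|x|\,|\nabla V|\to k$. The function $u_*\in\Sigma$ is a stationary solution of \eqref{Eqn}. Theorem~\ref{Thm:Main} therefore fails if $|x|\,|\nabla V|$ is only assumed to be bounded.

\medskip
The convergence in \eqref{Main1} can be arbitrarily slow. By lower semicontinuity, the bound $W_2(\rho(0),\rho(t))\le(\sqrt d+o(1))\,R$ holds for all normalized $H^1$ data. Chebyshev's inequality and the test function $\min\{(|y|-t+1)_+,1\}$ give, for large $t$,
\[
\dist\big(\varrho(t),G\big)\ge\int_{|x|\ge2\,t\,R(t)}|u_0|^2\,dx-\frac C{t^2}\,,
\]
and the tail of an $H^1$ function can decay as slowly as one wishes.

In the opposite direction, \eqref{Main1} shows that $(X-X_0)/R$ converges in law to $G$ for any coupling $(X_0,X)$ of $\rho(0)$ and $\rho(t)$. By Fatou's lemma, the above bound on $W_2$ is then an equivalence. The scale selected by the solution is thus asymptotically universal: $L(t)\sim t\,\sqrt{2\log t}$.

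\medskip
Three questions are not settled here. We do not know whether, for general $H^1$ data, the time average in \eqref{Main3} can be removed. We do not treat $d=1$ with $V\neq0$: a Gaussian profile then puts a mass of order $1/R$ in a bounded interval, so that Lemma~\ref{Lem:Force} cannot be expected to hold. Finally, the flow is defined on the whole of $L^2$, while Proposition~\ref{Prop:Upper} needs a finite kinetic energy.

\end{document}
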